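# Directed Univalence in Bicubical Sets: Covariant and Cocartesian Aspects

Claude

*Autonomous unpublished manuscript*

## Abstract

Simplicial type theory describes $(\infty,1)$-categories by a few lifting conditions on a directed interval. To obtain a constructive model, Weaver and Licata replaced bisimplicial by bicubical sets. They could prove directed univalence only after restricting to the types that are modal for a cobar construction. This left open whether plain bicubical sets already model synthetic $(\infty,1)$-category theory.

We settle this question, working classically with all monomorphisms as cofibrations. The Rezk types do not present the $(\infty,1)$-category of $(\infty,1)$-categories. This cannot be repaired by further lifting conditions valid for quasi-categories, if these are stated in terms of shapes or have bounded dimension. Directed univalence fails for cocartesian families. For covariant families, in contrast, it holds without the cobar construction.

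Our definition of cocartesian families follows Weinberger's thesis, in which cocartesianness is expressed by an adjoint to a Leibniz cotensor map. This *Chevalley criterion* can be verified by explicit formulas, even in a model whose categories turn out to be nonstandard.

## Summary and overview

### Summary of the results

**Rezk types.** A single horn, $\Lambda^2_1\hookrightarrow\Delta^2$, suffices to define quasi-categories among simplicial sets. We show that nothing comparable is possible in bicubical sets, or in cubical sets with diagonals and connections. Given any admissible system of lifting conditions, we construct a type satisfying all of them that contains a symmetric diagram which no simplex detects.

**Cocartesian families.** From this type we obtain two inequivalent cocartesian families over $\Delta^1$. Both have the same fiber $A$ over $0$ and the terminal fiber over $1$. Since there is only one functor $A\to\mathbf 1$, no universe of cocartesian families is directed univalent.

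**Covariant families.** Over an arbitrary base, we prove that equivalences of covariant families are detected on objects. This is the axiom that Weaver and Licata need for directed univalence, so their unrefined covariant universe is directed univalent.

### Structure of the paper

Sections 1 and 2 set the stage. Section 4 relies on Section 3. Section 5 is independent of both.

### List of central results

- Theorem 3.8: Rezk types do not present $(\infty,1)$-categories
- Theorem 4.3 and Corollary 4.4: Failure of directed univalence for cocartesian families
- Theorems 5.3 and 5.5: Directed univalence for covariant families

### Related work

The closest work is that of Weaver and Licata [WL20, Wea24]. The cobar modality is due to Coquand, Ruch and Sattler [CRS21], who introduced it because levelwise equivalences in presheaf models need not be equivalences. Directed univalence is known for left fibrations of simplicial objects in an $\infty$-topos [CRS26]. It is known for covariant and for cocartesian families in cubical *spaces* [GWB24, GWB26]. In those settings equivalences are levelwise, so the question treated here does not arise.

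Cubical sets without diagonals model $(\infty,1)$-categories [DKLS24]. With diagonals and connections, Hackney and Rovelli [HR22] obtain a model by declaring the weak equivalences to be those detected by triangulation. Corollary 3.9 shows that these weak equivalences are not generated by any admissible system.

The idea of testing a cubical model against quotients by symmetry groups goes back to the counterexamples of Buchholtz and Sattler for $\infty$-groupoids, cf. [ACCRS26, CS22]. Connections make those quotients contractible, so a different invariant is needed here. The two families of Section 4 are related by the dual of the comparison between Sierpiński cones and partial map classifiers, studied in [PS25, BSWY26]. Our counterexample concerns a closed type. The cones in Section 5 are a form of Illusie's décalage. They replace the Reedy decompositions that are unavailable for our cubes [CS22].

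## 1 Introduction

### 1.1 Fibrations in simplicial type theory

In the type theory of Riehl and Shulman [RS17], a family $p\colon E\to B$ is *covariant* if the Leibniz cotensor
$$i_0\,\widehat\pitchfork\, p\colon E^{\Delta^1}\to B^{\Delta^1}\times_B E$$
with the initial vertex $i_0\colon\mathbf 1\to\Delta^1$ is an equivalence. Building on [RV22, BW23], the thesis [Wei22] organizes the theory of *cocartesian* families around a weakening of this condition: the same map should have a left adjoint right inverse (LARI).

Neither condition mentions simplices of higher dimension. Both therefore make sense in any model with a directed interval.

### 1.2 The bicubical model

Directed univalence says that the arrows $A\to B$ in a suitable universe are the functions from $A$ to $B$. In bicubical sets, Weaver and Licata construct a universe of covariant families and exhibit the functions as a retract of its arrows. They obtain an equivalence only for a cobar-modal subuniverse.

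We ask whether this refinement is necessary, for spaces and for categories. The first half of the question comes directly from [WL20]. The second half is its natural companion, although we have not seen it posed in print in this form.

### 1.3 Method

The Chevalley criterion from [Wei22] (Section 3.2 *ibid.*) reduces cocartesianness to writing down an adjunction, which we do with connections. The argument behind the Yoneda Lemma (Section 5.4 *ibid.*) says that suitable sections are determined at an initial element. We prove a similar statement for the pieces of a decomposition of an arbitrary bicubical set into cones. Finally, generic contexts (Section 6.2 *ibid.*) turn the resulting external theorem into a closed term.

The obstruction for categories comes from a lattice with a bottom, a top, and $r$ atoms in between. Its quotient by the symmetric group has the same simplices as $\Delta^2$. However, the orbit of the atoms behaves like an additional object, and composition of arrows cannot remove it.

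## 2 Preliminaries on bicubical sets

### 2.1 Shapes

Let $\mathbf{FL}$ be a skeleton of the category of finite nonempty lattices and *monotone* maps. It is the idempotent completion of the category of cubes with diagonals and both connections [Sat18, SW21]. A *cubical set* is a presheaf on $\mathbf{FL}$, and its *triangulation* is its restriction to the simplex category.

A *bicubical set* is a presheaf $X$ on $\mathbf{FL}\times\mathbf{FL}$. In $X(P;L)$ we call $P$ the *path* variable and $L$ the *directed* variable. We write $x\cdot u$ for restriction in the directed variable. Cubical sets are regarded as bicubical sets that are constant in $P$.

The nerve $\mathrm NW$ of a preorder $W$ is the cubical set of monotone maps $L\to W$. We put $\Delta^n:=\mathrm N[n]$, and $\Lambda^2_1\subseteq\Delta^2$ is the union of the edges $01$ and $12$. A *shape* is a subobject of a cube $(\Delta^1)^n$. The walking bi-invertible arrow $\mathbb E$ is an edge with two triangles attached, which provide a left and a right inverse.

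The path interval is $\mathbb I(P;L):=\mathbf{FL}(P,[1])$, with endpoints $\delta_0,\delta_1$. Homotopies are taken with respect to $\mathbb I$, and *directed* homotopies with respect to $\Delta^1$.

For $c\ge0$, let $\mathrm{sk}_cX\subseteq X$ consist of the elements $y\cdot u$ with $y\in X(P;L_0)$ and $|L_0|\le c$. Every map preserves these subobjects. We call $X^\flat:=\mathrm{sk}_1X$ the *object of objects* of $X$.

Let $o(X)$ be the preorder on the vertices $X([0];[0])$ generated as follows. The source of an element of $X([0];[1])$ lies below its target, and the two ends of an element of $X([1];[0])$ are equivalent.

**Lemma 2.1** (Maps to the interval). *The functor $o$ preserves binary products. Maps $X\to\Delta^1$ correspond naturally to monotone maps $o(X)\to[1]$.*

*Proof.* Degenerate edges allow us to move in one factor at a time, which gives the first claim. A monotone map $o(X)\to[1]$ assigns to $x\in X(P;L)$ a function $P\times L\to[1]$. This function is monotone in $L$ and constant in $P$, since $P$ is connected. So it is an element of $\Delta^1(P;L)$. Conversely, a map to $\Delta^1$ is determined by its values on vertices. ∎

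In particular, in the internal language of the topos every function $\Delta^1\to\Delta^1$ is monotone.

### 2.2 Orthogonal and LARI families

We write $\widehat\times$ for the pushout product. A *trivial fibration* is a map that lifts against all monomorphisms. For a monomorphism $j$, a map $p$ is *$j$-orthogonal* if it lifts against $m\,\widehat\times\,j$ for all monomorphisms $m$. Equivalently, $j\,\widehat\pitchfork\,p$ is a trivial fibration.

**Definition 2.2** (Families). A *family* is a map that is $\delta_0$- and $\delta_1$-orthogonal. It is *covariant* if it is also $i_0$-orthogonal. It is *isoinner* if it is also orthogonal to $\Lambda^2_1\hookrightarrow\Delta^2$ and to $\mathbf 1\hookrightarrow\mathbb E$. An object $Y$ is a *Rezk type* if $Y\to\mathbf 1$ is an isoinner family.

Since all monomorphisms are cofibrations, these lifting properties are equivalent to the existence of the uniform filling operations of cubical type theory, cf. [GS17, CMS20]. An equivalence of families is a fiberwise homotopy equivalence.

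**Definition 2.3** (Cocartesian families, cf. [Wei22, Section 3.2]). An isoinner family $p$ is *cocartesian* if $q:=i_0\,\widehat\pitchfork\,p$ has a LARI.

All our LARIs will be *strict*. This means that we give a section $\ell$ of $q$ and a directed homotopy $\varepsilon\colon\ell q\Rightarrow\mathrm{id}$ such that $q\varepsilon$ and $\varepsilon\ell$ are constant. The unit is then an identity and the triangle identities hold on the nose.

### 2.3 Systems of lifting conditions

**Definition 2.4** (Admissible systems). Let $S$ be a set of monomorphisms $j\colon\Phi\hookrightarrow\Psi$ of cubical sets that contains $\Lambda^2_1\hookrightarrow\Delta^2$ and $\mathbf 1\hookrightarrow\mathbb E$. We call $S$ *admissible* if:

1. each $o(j)$ is an equivalence of preorders;
2. there is a bound $c$ such that each $\Psi$ either embeds into the nerve of a preorder or satisfies $\Psi=\mathrm{sk}_c\Psi$.

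Condition 1 holds whenever the triangulation of $j$ is a categorical equivalence, because $o$ is then the preorder reflection of the fundamental category. Condition 2 allows all shape inclusions at once, together with any finite set of maps between finitely generated cubical sets. The two required maps alone form an admissible system.

The *$S$-anodyne* maps are the weakly saturated class generated by the maps $m\,\widehat\times\,j$, for monomorphisms $m$ and $j\in S\cup\{\delta_0,\delta_1\}$. This class is generated by a set and is closed under pushout products with monomorphisms. An object that lifts against it is *$S$-local*. Such objects are Rezk types, and for the smallest system they are exactly the Rezk types.

**Theorem 2.5** (Cisinski [Cis19, Theorem 2.4.19]). *There is a cofibrantly generated model structure whose cofibrations are the monomorphisms and whose fibrant objects are the $S$-local objects. The $S$-anodyne maps are weak equivalences. The weak equivalences between fibrant objects are the homotopy equivalences.*

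We write $\mathcal R_S$ for the presentable $(\infty,1)$-category that it presents.

## 3 Rezk types in bicubical sets

Fix an admissible system $S$ with bound $c\ge1$, and an integer $r>c^2$. We construct an invariant of bicubical sets that is unaffected by $S$-anodyne maps but sees more than the triangulation does.

### 3.1 Symmetric points

Consider the lattices
$$M_{a,k,b}:=[a]\star\big(\{1,\dots,r\}\times[k]\big)\star[b].$$
Here $\star$ is the ordinal sum, and the $r$ middle chains are mutually incomparable. The symmetric group $\Sigma_r$ acts by permuting these chains. Let
$$\pi\colon M_{a,k,b}\to[a]\star[k]\star[b]$$
collapse them onto one chain, and let $\sigma$ be the section that picks the first chain.

We write $M:=M_{0,0,0}$. It consists of $\bot$, $\top$ and $r$ atoms. Each of $M_{1,0,0}$, $M_{0,1,0}$ and $M_{0,0,1}$ has two equivariant inclusions of $M$, its *ends*, with a common equivariant retraction.

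**Definition 3.1** (Symmetric points). Let $O(X)$ be the set $X([0];M)^{\Sigma_r}$ of invariant elements, with the preorder generated by four kinds of *edges*:

- the first end of an element of $X([0];M_{0,1,0})^{\Sigma_r}$ lies below its second end;
- the two ends of an element of $X([0];M_{1,0,0})^{\Sigma_r}$, of $X([0];M_{0,0,1})^{\Sigma_r}$, or of $X([1];M)^{\Sigma_r}$ are equivalent.

Let $H(X)$ be the set of monotone maps $O(X)\to[1]$.

**Lemma 3.2** (Exactness). *The functor $O$ preserves binary products. The contravariant functor $H$ sends coproducts, pushouts along monomorphisms, and transfinite composites of monomorphisms to limits.*

*Proof.* The set of points and the four sets of edges are each of the form $X(P;L)^{\Sigma_r}$, so they preserve products. Every point carries a degenerate edge of each kind. Hence the preorder generated on a product is the product preorder.

A pushout of $\Sigma_r$-sets $V\supseteq U\to W$ is $(V\setminus U)\sqcup W$, so taking fixed points preserves it. The same is true for coproducts and unions of chains. An element of $H(X)$ is a function on points subject to one condition for each edge, and the second claim follows. ∎

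### 3.2 Rigid cubical sets

**Definition 3.3** (Rigidity). A cubical set $K$ is *rigid* if, for $a+k+b\le1$, every invariant $x\in K(M_{a,k,b})$ satisfies $x=x\cdot\sigma\pi$.

Subobjects of rigid cubical sets are rigid.

**Lemma 3.4.** *Nerves of preorders are rigid, and so is every $K$ with $K=\mathrm{sk}_cK$. Hence the domain and codomain of each $j\in S$ are rigid.*

*Proof.* An invariant monotone map takes the same values on all middle chains. This proves the first claim.

For the second, write an invariant element as $x=y\cdot f$, with $f\colon M_{a,k,b}\to L_0$ and $|L_0|\le c$. There are at most $c^2$ maps $[k]\to L_0$. So $f$ agrees on two chains $i\neq i'$.

Let $\rho_{ii'}$ be the monotone endomap that moves chain $i$ onto chain $i'$ and fixes everything else. Then $f\rho_{ii'}=f$, hence $x\cdot\rho_{ii'}=x$. Since $x$ is invariant, it is also fixed by all conjugates of $\rho_{ii'}$. These include $\rho_{21},\dots,\rho_{r1}$, whose composite is $\sigma\pi$. ∎

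**Lemma 3.5.** *For rigid $K$, restriction to an atom is a natural equivalence of preorders $O(K)\to o(K)$.*

*Proof.* By rigidity, the points of $O(K)$ are the triangles $K([2])$. The path edges are degenerate, and each other kind of edge is given by $K([3])$. Write $x\langle i_0\dots i_n\rangle$ for the restriction of $x$ along the map with the listed values. A tetrahedron $w$ then gives the relations
$$w\langle023\rangle\sim w\langle123\rangle,\qquad w\langle013\rangle\le w\langle023\rangle,\qquad w\langle012\rangle\sim w\langle013\rangle .$$
So $x\mapsto x\langle1\rangle$ is monotone.

For a triangle $x$, the tetrahedra $x\langle0112\rangle$ and $x\langle1112\rangle$ give $x\sim x\langle112\rangle\sim x\langle111\rangle$. For an edge $u$, the tetrahedron $u\langle0011\rangle$ gives
$$u\langle000\rangle\sim u\langle001\rangle\le u\langle011\rangle\sim u\langle111\rangle .$$
Thus $v\mapsto v\langle000\rangle$ is a monotone quasi-inverse. ∎

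**Proposition 3.6** (Invariance). *The functors $H$ and $\mathrm{Hom}(-,\Delta^1)$ invert $S$-anodyne maps, identify homotopic maps, and invert weak equivalences.*

*Proof.* Let $j\colon\Phi\to\Psi$ lie in $S\cup\{\delta_0,\delta_1\}$. Then $O(j)$ is an equivalence. For $j\in S$ this follows from Lemmas 3.4 and 3.5. For $\delta_0$ and $\delta_1$ it holds because $O(\mathbb I)$ consists of two equivalent points. By Lemma 3.2, $H$ inverts $X\times j$ for every $X$.

For $m\colon U\hookrightarrow V$ we therefore have
$$H(U\times\Psi\cup V\times\Phi)=H(U\times\Psi)\times_{H(U\times\Phi)}H(V\times\Phi)\cong H(V\times\Phi)\cong H(V\times\Psi).$$
So $H$ inverts $m\,\widehat\times\,j$. By Lemma 3.2, the monomorphisms inverted by $H$ form a weakly saturated class. Hence $H$ inverts all $S$-anodyne maps.

In particular $H$ inverts the projections $X\times\mathbb I\to X$, so it identifies homotopic maps. After $S$-anodyne fibrant replacement, a weak equivalence becomes a homotopy equivalence, so it is inverted too.

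By Lemma 2.1, the same argument with $o$ in place of $O$ applies to $\mathrm{Hom}(-,\Delta^1)$. ∎

### 3.3 Nonstandard Rezk types

Let $Q:=\mathrm NM/\Sigma_r$, so that $Q(L)$ is the set of orbits $[f]$ of monotone maps $f\colon L\to M$. The maps $\sigma$ and $\pi$ induce $\Delta^2\to Q\to\Delta^2$ with composite the identity. Let $d:=\sigma\pi\colon Q\to Q$. By the small object argument, choose an $S$-anodyne map
$$y\colon Q\to Y$$
with $Y$ an $S$-local object.

**Theorem 3.7** (A diagram invisible to simplices). *The triangulation of $\sigma\colon\Delta^2\to Q$ is an isomorphism. However, no chain of homotopies connects $y$ to $yd$, and $\sigma$ is not a weak equivalence.*

*Proof.* A chain in $M$ contains at most one atom. So its orbit is determined by its image in $[2]$, which proves the first claim.

Define $\chi\colon O(Q)\to[1]$ by
$$\chi[f]=1\iff f(1)\vee\dots\vee f(r)=\top ,$$
where $1,\dots,r$ denote the atoms. This does not depend on the representative $f$. Along an edge indexed by $M_{0,1,0}$, the values $f(i)$ can only increase. Along the other edges they do not change. Hence $\chi\in H(Q)$.

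The class $[\mathrm{id}_M]$ is invariant, since $[\mathrm{id}_M]\cdot g=[g]=[\mathrm{id}_M]$ for $g\in\Sigma_r$. As $r\ge2$, we have
$$\chi[\mathrm{id}_M]=1,\qquad \chi\big(d[\mathrm{id}_M]\big)=\chi[\sigma\pi]=0 .$$
So $H(d)\chi\ne\chi$.

By Proposition 3.6, $H(y)$ is bijective. Thus $H(yd)\neq H(y)$, and $y$ and $yd$ are not connected by homotopies. If $\sigma$ were a weak equivalence, then $H(\sigma)$ would be bijective with inverse $H(\pi)$. This would force $H(d)=\mathrm{id}$. ∎

**Theorem 3.8** (Rezk types do not present $(\infty,1)$-categories). *Let $S$ be admissible.*

1. *There is a map between $S$-local types that is not an equivalence, but induces an equivalence on the mapping spaces out of every shape.*
2. *$\mathcal R_S$ is not equivalent to the $(\infty,1)$-category $\mathbf{Cat}_\infty$ of small $(\infty,1)$-categories.*

*Proof.* By Proposition 3.6, $H$ and $\mathrm{Hom}(-,\Delta^1)$ descend to functors on $\mathcal R_S^{\mathrm{op}}$. Coproducts and pushouts in $\mathcal R_S$ are computed by coproducts and by pushouts along monomorphisms. So both functors send them to limits.

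Define a natural map $\theta\colon\mathrm{Hom}(X,\Delta^1)\to H(X)$ by letting $\theta(t)(x)$ be the value of $t(x)\colon M\to[1]$ at an atom. By Lemmas 2.1 and 3.5, $\theta$ is bijective on shapes. Hence it is bijective on the full subcategory $\mathcal G\subseteq\mathcal R_S$ that the shapes generate under colimits.

The map $d$ fixes the vertices of $Q$, so $td=t$ for every $t\colon Q\to\Delta^1$. Therefore $\chi$ is not in the image of $\theta$, and $Q\notin\mathcal G$.

(1) Since $\mathcal R_S$ is presentable and the shapes form a set, the inclusion of $\mathcal G$ has a right adjoint. Its counit at $Q$, represented by a map of fibrant objects, is as required.

(2) By Proposition 3.6, $\Delta^1$ is fibrant and $\mathrm{Hom}(-,\Delta^1)$ sends cosimplicial resolutions to constant simplicial sets. So the mapping space $\mathrm{Map}(X,\Delta^1)$ is the set $\mathrm{Hom}(X,\Delta^1)$. By Lemma 2.1, its elements are determined by their effect on $\pi_0\mathrm{Map}(\mathbf 1,X)$.

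Suppose that an equivalence $\mathcal R_S\simeq\mathbf{Cat}_\infty$ sends $\Delta^1$ to $C$. Then $\mathrm{Map}([0],C)$ and $\mathrm{Map}([1],C)$ are sets, and an arrow of $C$ is determined by its ends. So $C$ is a poset. It has two elements and three endomorphisms, hence $C=[1]$. But $[1]$ generates $\mathbf{Cat}_\infty$ under colimits, which contradicts $Q\notin\mathcal G$. ∎

There is also a version with a single cubical direction. Let $J$ be the nerve of the preorder with two equivalent elements. Theorem 2.5 holds for cubical sets with $J$ in place of $\mathbb I$. In simplicial sets, the same recipe applied to the horn $\Lambda^2_1\hookrightarrow\Delta^2$ gives the quasi-categories [Lur09, Corollary 2.3.2.2].

**Corollary 3.9** (Cubical quasi-categories). *For admissible $S$, the resulting model structure on cubical sets does not present $\mathbf{Cat}_\infty$. Moreover, triangulation does not reflect its weak equivalences.*

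*Proof.* Adding the two endpoints of $J$ to $S$ gives an admissible system. So Proposition 3.6 applies to the anodyne maps and the $J$-homotopies of cubical sets. The proofs of Theorems 3.7 and 3.8 now go through unchanged. ∎

## 4 Cocartesian families

Theorem 3.7 concerns a quotient that cannot be written down in the logic of shapes. We now show that it has consequences for families defined from $Y$ by ordinary type formers.

### 4.1 Cocartesian families via transport

**Proposition 4.1** (Chevalley criterion from strict transport). *Let $p\colon E\to\Delta^1$ be isoinner. Suppose that there is a map $\tau\colon\{(e,t)\mid p(e)\le t\}\to E$ such that, for $p(e)\le t\le t'$,*
$$p\,\tau(e,t)=t,\qquad\tau(e,p(e))=e,\qquad\tau(\tau(e,t),t')=\tau(e,t').$$
*Then $i_0\,\widehat\pitchfork\,p$ has a strict LARI, so $p$ is cocartesian.*

*Proof.* We use the internal language of the topos. The map $q=i_0\,\widehat\pitchfork\,p$ sends $g\colon\Delta^1\to E$ to $(pg,g(0))$. Put
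$$\ell(u,e):=\lambda s.\,\tau(e,u(s)),\qquad \varepsilon(g)(v):=\lambda s.\,\tau\big(g(s\wedge v),\,pg(s)\big).$$
Both are defined because functions $\Delta^1\to\Delta^1$ are monotone.

The first two equations for $\tau$ give
$$q\ell=\mathrm{id},\qquad\varepsilon(g)(0)=\ell q(g),\qquad\varepsilon(g)(1)=g,\qquad q(\varepsilon(g)(v))=q(g).$$
The third gives $\varepsilon(\ell(u,e))(v)=\ell(u,e)$. ∎

### 4.2 Two families with the same transport

Keep $y\colon Q\to Y$ from Section 3.3, and let $b:=y(\top)$. Consider the slice type
$$A:=\{\gamma\colon\Delta^1\to Y\mid\gamma(1)=b\}.$$
It is $S$-local, because evaluation $Y^{\Delta^1}\to Y$ at $1$ lifts against $S$-anodyne maps. For $t:\Delta^1$ define
$$E(t):=\{\gamma:A\mid\gamma=\gamma(-\vee t)\},\qquad E'(t):=\big((t=0)\to A\big),$$
and write $E,E'\to\Delta^1$ for the total objects. Both have fiber $A$ over $0$ and fiber $\mathbf 1$ over $1$.

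For $t\colon X\to\Delta^1$, let $X_{t=0}\subseteq X$ be the preimage of $0$. The universal property of $E'$ reads:

$(\ast)$ Maps $X\to E'$ over $t$ correspond, by restriction, to maps $X_{t=0}\to A$.

**Proposition 4.2.** *Both $E$ and $E'$ are cocartesian families over $\Delta^1$.*

*Proof.* The map $(t,\gamma)\mapsto(t,\gamma(-\vee t))$ exhibits $E$ as a retract of $\Delta^1\times A$ over $\Delta^1$. So $E$ is an isoinner family.

For $E'$, consider a lifting problem against $m\,\widehat\times\,j$, with $m\colon U\hookrightarrow V$ and $j\colon\Phi\hookrightarrow\Psi$, lying over $t\colon V\times\Psi\to\Delta^1$. By $(\ast)$, it suffices to show that the restriction of $m\,\widehat\times\,j$ to $t=0$ is $S$-anodyne.

Let $j$ be $\delta_0$, $\delta_1$ or $\mathbf 1\hookrightarrow\mathbb E$. Then all elements of $o(\Psi)$ are equivalent, so $t$ factors through $V$ by Lemma 2.1. The restriction is $m_{t=0}\,\widehat\times\,j$.

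Let $j$ be the horn inclusion, and put $V':=\{v\mid t(v,2)=0\}$. We claim that
$$(V\times\Delta^2)_{t=0}=(V\times\Lambda^2_1)_{t=0}\ \cup\ (V'\times\Delta^2).$$
The inclusion $\supseteq$ holds by monotonicity. Conversely, let $(v,s)$ lie in the left side, with $s\colon L\to[2]$. If $s(\top)\le1$, then $s$ lies in the horn. If $s(\top)=2$, then the monotone function $t(v,2)\colon L\to[1]$ vanishes at $\top$, so $v\in V'$. This proves the claim. It follows that the restriction is a pushout of $(U\cap V'\hookrightarrow V')\,\widehat\times\,j$. Thus $E'$ is an isoinner family.

Finally, we give the transport maps for $t\le t'$. In $E$, send $\gamma$ to $\gamma(-\vee t')$. In $E'$, restrict along the implication $(t'=0)\Rightarrow(t=0)$. Both satisfy the equations of Proposition 4.1. ∎

### 4.3 Failure of directed univalence

**Theorem 4.3** (Cocartesian families are not determined by their transport). *The families $E$ and $E'$ are not equivalent.*

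*Proof.* Let $t\colon Q\to\Delta^1$ be induced by the indicator function of $\top\in M$. Let $\vee\colon Q\times\Delta^1\to Q$ be induced by the equivariant map $M\times[1]\to M$ with $(x,0)\mapsto x$ and $(x,1)\mapsto\top$. Then $x\vee t(x)=x$ for all $x:Q$. Hence
$$e(x):=\big(t(x),\ \lambda s.\,y(x\vee s)\big)$$
defines a map $e\colon Q\to E$ over $t$. Since $td=t$, the map $ed$ also lies over $t$.

An element of $Q_{t=0}$ is represented by a map $f\colon L\to M$ with $f(\top)\neq\top$. Its values lie in $\{\bot,i\}$ for a single atom $i$, so $d[f]=[f]$. Therefore $e$ and $ed$ agree on $Q_{t=0}$.

Suppose that $\psi\colon E\to E'$ is an equivalence over $\Delta^1$, with homotopy inverse $\psi'$. By $(\ast)$ we have $\psi e=\psi ed$. Thus
$$e\sim\psi'\psi e=\psi'\psi ed\sim ed .$$
Composing with the map $E\to Y$ given by $(t,\gamma)\mapsto\gamma(0)$ connects $y$ to $yd$ by homotopies. This contradicts Theorem 3.7. ∎

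The evident map $E\to E'$ commutes strictly with transport and is an isomorphism over $0$ and $1$. So we have also found a cocartesian functor that is invertible over each object of the base without being invertible.

**Corollary 4.4** (No directed univalent universe of categories). *Let $\mathcal C$ be a type with a univalent family. Suppose that every small cocartesian family over $\Delta^1$ is equivalent to a pullback of this family. Then the types $\hom_{\mathcal C}(B,B')$ cannot all be equivalent to the function types $B\to B'$.*

*Proof.* Take the smallest admissible system, so that $E$ and $E'$ are small. Let $c,c'\colon\Delta^1\to\mathcal C$ classify them. By univalence, the endpoints of $c$ and $c'$ are connected by paths. So we may regard both as elements of $\hom_{\mathcal C}(c(0),c(1))$.

If this type were equivalent to $A\to\mathbf 1$, it would be contractible. Then $c$ and $c'$ would be connected by a path in $\mathcal C^{\Delta^1}$, giving $E\simeq E'$. ∎

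**Remark 4.5.** Proposition 4.2 and Theorem 4.3 remain true for any smaller class of cofibrations. The lifting properties only become weaker, and the notion of homotopy equivalence is unchanged.

## 5 Covariant families

We now show that the phenomenon of Section 4 cannot occur when the Leibniz cotensor is an equivalence. Until the end of Section 5.2, fix a covariant family $p\colon E\to\Gamma$ whose pullback to $\Gamma^\flat$ is a trivial fibration. The base $\Gamma$ is arbitrary.

### 5.1 Objects of sections

For $X\to\Gamma$, define a presheaf in the path variable by
$$\mathrm{Sec}(X)(P):=\mathrm{Hom}_\Gamma(X\times\underline P,E),\qquad \underline P(P';L):=\mathbf{FL}(P',P).$$
The functor $\mathrm{Sec}$ sends colimits to limits. We call $X$ *good* if $\mathrm{Sec}(X)\to\mathbf 1$ is a trivial fibration for every map $X\to\Gamma$.

If $X=X^\flat$, then every map $X\to\Gamma$ lands in $\Gamma^\flat$. So such an $X$ is good.

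**Lemma 5.1** (Closure properties). *If $U\subseteq X$ are both good, then $\mathrm{Sec}(X)\to\mathrm{Sec}(U)$ is a trivial fibration. A pushout of good objects along a monomorphism is good. So is the union of a sequence of good subobjects.*

*Proof.* Since $p$ is a family, the restriction map $q\colon\mathrm{Sec}(X)\to\mathrm{Sec}(U)$ lifts against the maps $m\,\widehat\times\,\delta_k$ in the path variable.

Consider a lifting problem $f\colon K\to\mathrm{Sec}(X)$, $g\colon K'\to\mathrm{Sec}(U)$ with $K\subseteq K'$. As $X$ is good, $f$ extends to some $f'$ on $K'$. As $U$ is good, there is a homotopy from $qf'$ to $g$ that is constant on $K$. Lift this homotopy, starting at $f'$ and keeping it constant on $K$. Its other end solves the problem.

The remaining claims follow because trivial fibrations are closed under pullback, composition and limits of towers. ∎

### 5.2 Decomposition into cones

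Let $L^\triangleleft$ be $L$ with a new bottom element $*$. For a bicubical set $Z$, put
$$DZ(P;L):=Z(P;L^\triangleleft).$$
This is a strict form of the sum of all coslices of $Z$. Restriction along $L\subseteq L^\triangleleft$ gives a map $\partial\colon DZ\to Z$.

Restriction along the retraction $L^\triangleleft\to L$ with $*\mapsto\bot$ gives functions $\kappa\colon Z(P;L)\to DZ(P;L)$ with $\partial\kappa=\mathrm{id}$. These are natural in $P$. In the directed variable we only have
$$\kappa(x\cdot u)=\kappa(x)\cdot u\qquad\text{whenever }u(\bot)=\bot. \tag{5.1}$$

Let $\mathfrak x$ be a collection of elements of $Z$ that is closed under restriction in the path variable. Its *cone* is the subobject
$$C(\mathfrak x):=\{\kappa(x)\cdot v\mid x\in\mathfrak x,\ v\text{ arbitrary}\}\subseteq DZ .$$

**Lemma 5.2** (Evaluation at initial elements). *Every cone is good.*

*Proof.* For $s\colon L\to[1]$, let $c_s\colon L^\triangleleft\to L^\triangleleft$ fix the elements of $s^{-1}(1)$ and send all others to $*$. Restriction along $c_s$ defines a directed homotopy $h\colon DZ\times\Delta^1\to DZ$.

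We have $h(-,1)=\mathrm{id}$. The map $h(-,0)$ lands in the subobject $T\subseteq DZ$ of elements restricted from $Z(P;[0])$ along $L^\triangleleft\to[0]$. The homotopy is constant on $T$.

Moreover, $h(\kappa(x)\cdot v,s)=\kappa(x)\cdot v_s$, where $v_s$ agrees with $v$ on $s^{-1}(1)$ and is $\bot$ elsewhere. So $h$ restricts to each cone $C$.

Let $m$ be the inclusion $C\cap T\hookrightarrow C$. The endpoint $1$ and the homotopy $h$ exhibit $m$ as a retract of $m\,\widehat\times\,i_0$. By covariance, $\mathrm{Sec}(C)\to\mathrm{Sec}(C\cap T)$ is a trivial fibration. Finally, $C\cap T=(C\cap T)^\flat$ is good. ∎

**Theorem 5.3** (Covariant families are detected on objects). *A covariant family $p\colon E\to\Gamma$ that is a trivial fibration over $\Gamma^\flat$ is a trivial fibration.*

*Proof.* We show by induction on $n$ that every subobject $X$ of an object $Z=\mathrm{sk}_nZ$ is good. For $n=0$, $X$ is empty.

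Let $n\ge1$, and put $X':=X\cap\mathrm{sk}_{n-1}Z$. We use the following observation twice. A map $u\colon L\to L_0$ with $u(\bot)\ne\bot$ factors through the interval $[u(\bot),\top]$, which is a lattice smaller than $L_0$.

Call $x\in X$ *based* if $x=z\cdot u$ with $z\in Z(P;L_0)$, $|L_0|\le n$ and $u(\bot)=\bot$. By the observation, every element of $X\setminus X'$ is based.

Let $C$ be the cone of the based elements of $X$, and let $C''$ be the cone of those that lie in $X'$. Then $\partial$ maps $C$ into $X$. Put
$$C':=C\cap\partial^{-1}X',\qquad G:=C\cap\mathrm{sk}_{n-1}DZ .$$
Both $C''$ and $G$ are contained in $C'$.

By (5.1), any $w\in C$ has the form $\kappa(z\cdot u)\cdot v=\kappa(z)\cdot uv$, with $z$ and $u$ as above. There are two cases.

- If $uv(\bot)\neq\bot$, then $w\in G$ by the observation.
- If $uv(\bot)=\bot$, then $\partial w=z\cdot uv$ is based, and $w=\kappa(\partial w)$ by (5.1).

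It follows that $C'=C''\cup G$. It also follows that $\partial\colon C\setminus C'\to X\setminus X'$ is bijective at each level, with inverse $\kappa$. So we have two pushouts along monomorphisms:
$$C'=C''\sqcup_{C''\cap G}G,\qquad X=C\sqcup_{C'}X' .$$

The objects $G$ and $C''\cap G$ lie in $\mathrm{sk}_{n-1}DZ$, and $X'$ lies in $\mathrm{sk}_{n-1}Z$. They are good by induction. The objects $C$ and $C''$ are good by Lemma 5.2. By Lemma 5.1, $C'$ is good, and then so is $X$. This completes the induction.

Every bicubical set is the union of its skeleta, hence is good. For any $U\subseteq X$ over $\Gamma$, the map $\mathrm{Sec}(X)\to\mathrm{Sec}(U)$ is therefore a trivial fibration. In particular it is surjective at $P=[0]$, which is the required lifting property. ∎

### 5.3 Directed univalence

**Corollary 5.4** (Objectwise equivalences). *Let $f\colon E_1\to E_2$ be a map between covariant families over $\Gamma$. If $f$ is an equivalence over $\Gamma^\flat$, then it is an equivalence.*

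*Proof.* Let $F\to E_2$ be the family of homotopy fibers of $f$, formed with the fiberwise path object $\mathrm P_\Gamma E_2$. The map $f$ is an equivalence if and only if $F\to E_2$ is a trivial fibration.

This map factors as $F\to E_1\times_\Gamma E_2\to E_2$. The second map is a pullback of $E_1\to\Gamma$. The first is a pullback of $\mathrm P_\Gamma E_2\to E_2\times_\Gamma E_2$, which in turn is a pullback of the Leibniz cotensor of $\partial\mathbb I\hookrightarrow\mathbb I$ with $E_2\to\Gamma$. Covariant families are closed under pullback, composition and Leibniz cotensors with monomorphisms. So $F\to E_2$ is covariant.

Since $E_2^\flat$ lies over $\Gamma^\flat$, this family is a trivial fibration over $E_2^\flat$. Theorem 5.3 applies. ∎

We recall what Weaver and Licata [WL20] construct without the cobar modality:

- a univalent universe $\mathcal U_{\mathrm{cov}}$ whose universal family is covariant;
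- transport $\mathrm{dcoe}\colon\hom_{\mathcal U_{\mathrm{cov}}}(A,B)\to(A\to B)$, together with a homotopy section $\mathrm{dua}$;
- for each arrow $c$, a map $\prod_{t:\Delta^1}\big(c(t)\to\mathrm{dua}(\mathrm{dcoe}\,c)(t)\big)$ that is an equivalence at $0$ and at $1$.

**Theorem 5.5** (Directed univalence for covariant families). *In plain bicubical sets, $\mathrm{dcoe}$ is an equivalence for all $A,B:\mathcal U_{\mathrm{cov}}$.*

*Proof.* Take the generic context $\Gamma:=(\Delta^1\to\mathcal U_{\mathrm{cov}})$. The comparison map above is a map between two families over $\Gamma\times\Delta^1$. Both are pulled back from $\mathcal U_{\mathrm{cov}}$, hence are covariant. The map is an equivalence over $\Gamma\times\partial\Delta^1$, which contains $(\Gamma\times\Delta^1)^\flat$. By Corollary 5.4, it is an equivalence.

By univalence and function extensionality, $c=\mathrm{dua}(\mathrm{dcoe}\,c)$ holds in $\Gamma$ for the generic arrow $c$. Thus the total map
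$$\mathrm{dcoe}\colon\Gamma\to\textstyle\sum_{A,B}(A\to B)$$
has a retraction as well as a section. So it is an equivalence, and hence a fiberwise equivalence. ∎

## 6 Conclusion and Outlook

### 6.1 Conclusion

In plain bicubical sets, directed univalence holds for the families on which $i_0\,\widehat\pitchfork\,p$ is an equivalence. It fails for those on which this map only has a LARI. Classically, the cobar refinement is therefore unnecessary for the universe of spaces, while some refinement is unavoidable for a universe of categories. The Rezk types themselves cannot be corrected by any admissible system of lifting conditions.

### 6.2 Outlook

The proof of Theorem 5.3 uses complements of subobjects. It does not give a constructive replacement for the cobar modality, and we do not know whether the theorem holds constructively.

We also have not identified $\mathcal R_S$. Our obstruction uses symmetric groups of unbounded size. It is natural to ask whether a Segal condition that is equivariant for all of them, in the spirit of [ACCRS26], yields exactly the $(\infty,1)$-categories.
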